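# Induced one-relator products of exponent two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howie–Shwartz and Chinyere–Howie proved a Freiheitssatz, a Weinbaum subword theorem and a Mayer–Vietoris theorem for one-relator products induced by generalised triangle groups. They assumed restrictions on the exponent, on the length of the relator, or on its letters of order two. We remove all three restrictions for admissible pairs. We also remove admissibility outside two explicit families, and show that both families contain counterexamples to the full statement. The results follow from a more general theorem, in which the generalised triangle group is replaced by any group generated by two subgroups with trivial intersection.

## 1. Introduction

### Setting

Let $F=G_1*G_2$, where the factors are arbitrary groups. A *letter* is a nontrivial element of a factor.

A *frame* $(A,U,B)$ consists of two nontrivial subgroups $A,B$, each contained in a factor, and a reduced word $U=u_1\cdots u_{h-1}$ with $h\ge1$. We require that $aUbU^{-1}$ be cyclically reduced for all letters $a\in A$, $b\in B$. The group of the frame is
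$$P=\langle A,UBU^{-1}\rangle\cong A*B .$$
We write $\ell(\nu)$ for the cyclically reduced length of $\nu\in P$ in $A*B$, and $|g|$ for that of $g\in F$ in $G_1*G_2$.

For $N\lhd P$, let $\bar N$ be its normal closure in $F$, and put
$$H=P/N,\qquad G=F/\bar N .$$
Thus $G$ is the pushout of $F\leftarrow P\to H$. The pushout is *geometrically Mayer–Vietoris* if the homotopy pushout of the classifying spaces is aspherical. In that case every $\mathbb ZG$-module $M$ gives an exact sequence
$$\cdots\to H_{j+1}(G;M)\to H_j(P;M)\to H_j(F;M)\oplus H_j(H;M)\to H_j(G;M)\to\cdots,$$
and there is a similar sequence in cohomology.

Suppose that $A=\langle a\rangle$, $B=\langle b\rangle$, and $N$ is the normal closure in $P$ of $R^n$, where $n\ge2$, $k\ge 1$ and
$$R=\prod_{i=1}^k a^{\alpha_i}Ub^{\beta_i}U^{-1},\qquad a^{\alpha_i}\ne1\ne b^{\beta_i}.$$
Then $G=F/\langle\langle R^n\rangle\rangle$ is said to be *induced* by the generalised triangle group $H$. The pair $(a,b)$ is *admissible* if $A\cap B=1$ or $\langle a,b\rangle$ is cyclic. The description of $G$ is *maximal* if $P$ is not contained in the group of a frame with cyclic subgroups and a shorter word. Maximal descriptions always exist, and maximality is a standing assumption in [CH].

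### Previous results

For an arbitrary relator $R^n$ with $|R|\ge2$, the factors are known to embed in the following cases:

- $n\ge4$ (Howie [H]);
- $n=3$ and no letter has order two (Duncan–Howie [DH]), or each such letter occurs at most twice (Chinyere [C]);
- $n\ge2$ and the factors embed in $PSL_2(\mathbb C)$ (Fine–Howie–Rosenberger [FHR]);
- the factors are left-orderable (Chen–Lodha [CL]; see [GMW] for asphericity and the subword theorem).

For induced products, conclusions (a)–(c) of Theorem A below were proved by Howie and Shwartz [HS] for admissible pairs with $n\ge3$. Chinyere and Howie [CH] proved them for $n\ge2$ under either of two hypotheses:

- **Hypothesis A:** the pair is admissible and $k\ge2$.
- **Hypothesis B:** no letter of $R$ has order two.

They asked whether these hypotheses can be dropped. In particular, the relator $(aUbU^{-1})^2$ was left open when it contains a letter of order two.

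One further case follows from the recent preprint [O], which solves nonsingular equations over arbitrary groups. If $A\le G_1$ and $B\le G_2$, solving $U(G_1,tG_2t^{-1})\,t=1$ over $G_1*_AH*_BG_2$ gives conclusion (a). When $A$ and $B$ lie in the same factor, the corresponding equation has exponent sum zero, so this argument does not apply. We do not use [O].

### New results

We single out the following types of frame. The equalities are equalities of reduced words, and $V$ may be empty.

- **Type I:** $U=(Vb_1V^{-1}a_1)\cdots(Vb_rV^{-1}a_r)V$, where $r\ge1$ and $a_i\in A$, $b_i\in B$ are letters.
- **Type $\mathrm{II}_e$**, for $e=2,3$: $A\cap B\ne1$ and $U=y^{\pm1}c_1y^{\pm1}\cdots c_ry^{\pm1}$, where $r\ge0$, the $c_i\in A\cup B$ are letters, and $y=VzV^{-1}$ for a letter $z$ of order $e$.

**Theorem A.** *Let $G$ be induced by a generalised triangle group $H$, with $n\ge2$ and a maximal description. Suppose that $(a,b)$ is admissible. More generally, suppose only that the frame is not of type $\mathrm{II}_2$ and, if $kn=2$, not of type $\mathrm{II}_3$. Then:*

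*(a) $G_1$, $G_2$ and $H$ embed in $G$.*

*(b) No nonempty proper cyclic subword of $R^n$ is trivial in $G$. In particular, $R$ has order $n$.*

*(c) The pushout is geometrically Mayer–Vietoris.*

*For an admissible pair, the embedding of $G_1,G_2$ and conclusion (b) do not require maximality.*

This settles the admissible case for all $n\ge2$. Neither exception can be deleted (Examples 2 and 3). The theorem is a consequence of the following result, which needs no cyclic groups and no proper powers.

**Theorem B.** *Let $(A,U,B)$ be a frame not of type $\mathrm I$, $\mathrm{II}_2$ or $\mathrm{II}_3$. Let $H=P/N$ be any quotient in which $A$ and $B$ embed with trivial intersection. Equivalently, $\ell(\nu)\ge4$ for all $1\ne\nu\in N$. Then:*

*(a) $G_1$, $G_2$ and $H$ embed in $G$.*

*(b) Let $W$ be a subword of a cyclically reduced word of length at least $2$ that is conjugate into $P$. If $W=1$ in $G$, then $W$ is conjugate in $F$ to an element of $N$.*

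*(c) The pushout is geometrically Mayer–Vietoris.*

*(d) Every $1\ne g\in\bar N$ is a product of conjugates of nontrivial elements $\nu_i\in N$ with*
$$\sum_i(\ell(\nu_i)-4)\le|g|-4 .$$

*If $\ell(\nu)\ge6$ for all $1\neq\nu\in N$, then type $\mathrm{II}_3$ need not be excluded for (a)–(c).*

For a maximal admissible description with $kn\ge3$, part (d) gives the linear bound $\sum\ell(\nu_i)\le3|g|$. The isoperimetric inequality in [CH] is quadratic.

Two things are not proved here. We do not decide whether $G_1$ and $G_2$ always embed in the two exceptional families; this is known for $n\ge4$ and under Hypothesis B. We also do not extend the solution of the word problem in [CH].

### Method

As in [HS], all nontrivial elements of $N$ are treated as relators. The earlier proofs establish the small cancellation condition $C(6)$. We instead give each relator weight at least $8$, and show that an $r$-sided face of a picture accounts for weight at most $4(r-2)$. This contradicts Euler's formula.

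The weight sits at lexicographically extreme positions. This device is familiar from the study of uniquely positioned subwords (compare [DH]) and from the top and bottom strands of a stacking [LW]. The correction for "diverging pairs" in Section 3 was suggested by Klyachko's car-motion argument [K].

## 2. An order on the edges of a circle

Until Section 6, fix a frame not of type I, $\mathrm{II}_2$ or $\mathrm{II}_3$. The change needed for the last sentence of Theorem B is given in Remark 6.

Consider a circle of length $2h$. Its vertices $x\in\mathbb Z/2h$ are called *positions*. Its edges are named by their midpoints $x+\frac12$. Put
$$\Lambda_0=A\setminus\{1\},\qquad \Lambda_h=B\setminus\{1\},\qquad \Lambda_{\pm i}=\{u_i^{\pm1}\}\quad(0<i<h).$$
Two distinct positions $x,x'$ are *linked* if either

- **(L1)** $\Lambda_x\cap\Lambda_{x'}\ne\emptyset$, or
- **(L2)** $x'=-x$ and the single letter in $\Lambda_x$ has order $3$.

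Linked positions have the same parity. Since $\Lambda_{-x}=\Lambda_x^{-1}$, negation preserves links.

**Lemma 1.** *There is a total order $\prec$ on the edges such that, whenever $x$ and $x'$ are linked,*
$$x-\tfrac12\prec x'-\tfrac12\iff x+\tfrac12\prec x'+\tfrac12 .$$

*Proof.* For a divisor $m$ of $2h$, let $\sim_m$ be the equivalence relation generated by the linked pairs that are congruent modulo $m$.

*Claim. If $m<2h$, some residue class modulo $m$ is not a single $\sim_m$-class.*

Suppose otherwise. By parity, $m=2h'$ for a proper divisor $h'$ of $h$. A residue class other than those of $0$ and $h'$ contains neither $0$ nor $h$, and contains no pair $x,-x$. So all its positions carry the same letter. With $V=u_1\cdots u_{h'-1}$, this gives
$$U=V\,u_{h'}\,V^{-1}u_{2h'}\,V\,u_{3h'}\cdots .$$

If $h/h'$ is odd, then $0$ and $h$ lie in different residue classes. The property $\Lambda_x\subseteq A$ propagates along links within the class of $0$. Likewise $\Lambda_x\subseteq B$ propagates within the class of $h$. So the frame is of type I.

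If $h/h'$ is even, then $0$ and $h$ lie in the same class, and $\Lambda_x\subseteq A\cup B$ throughout that class. Along a shortest chain of links from $0$ to $h$, every position before $h$ has $\Lambda_x\subseteq A$. The last link is of kind (L1), so $A\cap B\ne1$. Every letter in the class of $h'$ is $z^{\pm1}$, where $z=u_{h'}$. A chain from $h'$ to $-h'$ leads from $z$ to $z^{-1}$. Hence either $z=z^{-1}$, or the chain uses (L2) and $z$ has order $3$. So the frame is of type $\mathrm{II}_2$ or $\mathrm{II}_3$. This proves the claim.

Put $m_0=1$. Given $m_j<2h$, let $\kappa_j(x)$ be the $\sim_{m_j}$-class of $x$, and let $m_{j+1}$ be the least period of $\kappa_j$. Then $m_j\mid m_{j+1}\mid 2h$, and $m_{j+1}\ne m_j$ by the claim. So $m_J=2h$ for some $J$.

Order the values of each $\kappa_j$ arbitrarily. For an edge $\varepsilon$, let
$$\kappa_j[\varepsilon]=\big(\kappa_j(\varepsilon+\tfrac12),\ \kappa_j(\varepsilon+\tfrac32),\ \dots\big),$$
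and order these sequences lexicographically. We have $\kappa_j[\varepsilon]=\kappa_j[\varepsilon']$ exactly when $m_{j+1}\mid\varepsilon-\varepsilon'$. Now order the edges lexicographically by the tuples $(\kappa_0[\varepsilon],\dots,\kappa_{J-1}[\varepsilon])$. This is a total order.

Let $x,x'$ be linked, and let $j<J$ be largest with $m_j\mid x-x'$. Both comparisons in the lemma are decided by $\kappa_j[\,\cdot\,]$. Since $\kappa_j(x)=\kappa_j(x')$, they have the same outcome. ∎

## 3. Two local inequalities

Let $p$ and $q$ be the greatest and least edges. The four *markers* are $p,q,-p,-q$, counted with multiplicity, since $q=-p$ is possible. Write them as $\pm s,\pm t$ with $0<s\le t<h$.

Let $\|x\|\in[0,h]$ be the distance from $x$ to $0$ on the circle. The *height* of a position is
$$\eta(x)=\begin{cases}0,&\|x\|<s,\\ 1,&s<\|x\|<t,\\ 2,&t<\|x\|.\end{cases}$$
A *path* is a sequence of positions $x,x+1,\dots,x+\lambda$ with $\lambda\ge1$. Its *weight* is the total variation of $\eta$ along it, which equals the number of markers crossed. One circuit has weight $4$.

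A *match* is a pair of paths $x,\dots,x+\lambda$ and $x',\dots,x'+\lambda$ such that $x\ne x'$ and the positions $x+i$, $x'+i$ are linked for $0<i<\lambda$. Its weight is the sum of the weights of its two paths. Negating all positions and reading backwards gives another match, its *reverse*. The *start* of a match is the pair $(x,x')$. Its *finish* is the start $(-x-\lambda,-x'-\lambda)$ of its reverse.

**Lemma 2.** *Each path of a match has weight at most $2$. Each of the edges $\pm s,\pm t$ is crossed at most once by the two paths together.*

*Proof.* By Lemma 1, one path is above the other in the order $\prec$ at every step. The upper path avoids $q$ and the lower path avoids $p$. A path that avoids some edge crosses no edge twice. Hence each path crosses at most one of $p,q$, and each of $p,q$ is crossed at most once in total. Applying this to the reverse match gives the same statements for $-p,-q$. ∎

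A pair of positions is *diverging* if, in some order, it equals $(i,-j)$, where $s<j\le i<t$ and, if $i=j$, the letter $u_i$ does not have order $3$. Define
$$\pi(x,x')=\begin{cases}2,&\text{if }(x,x')\text{ is diverging},\\ |\eta(x)-\eta(x')|,&\text{otherwise}.\end{cases}$$
Thus $|\eta(x)-\eta(x')|\le\pi(x,x')\le2$ in all cases.

**Lemma 3.** *The weight of a match is at most $\pi(\mathrm{start})+\pi(\mathrm{finish})$.*

*Proof.* **Case 1: $\eta$ is monotone along both paths.**

Suppose that it is nondecreasing along one and nonincreasing along the other. Then the difference of the two heights is monotone, and the absolute value of its total change is the weight. The inequality follows.

Otherwise both heights rise or both fall. By Lemma 2, one path moves between heights $0$ and $1$, and the other between $1$ and $2$. The weight is $2$, and $\pi=1$ at both ends.

**Case 2: $\eta$ is not monotone along, say, the first path.**

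By Lemma 2, $s<t$ and this path crosses exactly the markers $-s,s$ or exactly the markers $t,-t$. Adding $h$ to all positions interchanges the roles of $A$ and $B$, replaces $\eta$ by $2-\eta$, and preserves $\pi$. So we may assume that the first path runs from $-j$ through $0$ to $i$, with $i,j\in(s,t)$.

The second path avoids $\pm s$ and has length $i+j>2s$. It therefore lies in the interval $(s,2h-s)$. Say that it runs from $j'$ to $2h-i'$, where $i',j'>s$.

*If $j'<t$, the start $(-j,j')$ is diverging.* Suppose not. Then either $j'<j$, or $j'=j$ and $u_j$ has order $3$. Put $\theta=(j+j')/2$. This is an integer because linked positions have the same parity.

The positions $-\theta+\sigma$ and $\theta+\sigma$ are linked for $0\le\sigma<\theta+i$. Indeed, they are interior positions of the match, except when $\sigma=0$ and $j'=j$, where (L2) applies. By negation they are linked for all $|\sigma|<\theta+i$. So the paths from $-2\theta-i$ to $i$ and from $-i$ to $2\theta+i$ form a match. Both cross $s$, contrary to Lemma 2.

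By reversal, the finish is diverging if $i'<t$. There are now three possibilities.

- Both $i'<t$ and $j'<t$. Each end contributes $2$, and the weight is at most $4$.
- Neither holds. The second path has constant height $2$. The weight is $2$, and each end contributes $1$.
- Exactly one holds, say $j'<t$. The start contributes $2$. If the second path stays at height $1$, the weight is $2$. Otherwise it rises to height $2$ and stays there, so the weight is $3$ and the finish contributes $1$. ∎

**Lemma 4.** *Suppose that $z_1z_2z_3=1$ with $z_i\in\Lambda_{x_i}$. Then*
$$\pi(x_1,-x_2)+\pi(x_2,-x_3)+\pi(x_3,-x_1)\le4 .$$

*Proof.* If no pair is diverging, the sum is $2(\max\eta(x_i)-\min\eta(x_i))\le4$. If exactly one is diverging, two of the heights equal $1$, so the other two terms are each at most $1$. If exactly two are diverging, all heights equal $1$ and the third term is $0$.

Suppose that all three are diverging. Represent the $x_i$ in $(-h,h)$. The definition gives $x_1\ge x_2\ge x_3\ge x_1$, so the three positions coincide. They are not $0$ or $h$, so $z_1=z_2=z_3$, and this letter has order $3$. But then none of the pairs is diverging, a contradiction. ∎

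## 4. Diagrams

Let $N$ be as in Theorem B.

### Sheets

Let $T$ be the Bass–Serre tree of $F$. Its edges are the elements of $F$, and its vertices are the cosets $fG_i$. A turn from an edge $f$ to a different adjacent edge $f'$ is labelled by the letter $f^{-1}f'$. These labels are $F$-invariant. An element of $F$ is *elliptic* if it fixes a vertex, and *hyperbolic* otherwise. Every nontrivial element of $N$ is hyperbolic.

The edges $1,u_1,u_1u_2,\dots,U$ form a segment $I\cong[0,h]$, whose ends are fixed by $A$ and $UBU^{-1}$. The subtree $T_P=P\cdot I$ is the Bass–Serre tree of $A*B$ with each edge divided into $h$ parts.

A *sheet* is a coset $\tau=fP$. We put
$$T_\tau=fT_P,\qquad P_\tau=fPf^{-1},\qquad N_\tau=fNf^{-1}.$$
An oriented geodesic in $T_\tau$ projects to a path running back and forth along $I$. Its vertices therefore acquire consecutive positions $x,x+1,\dots$, where $\|x\|$ is the image in $I$. The turn at position $x$ has its label in $\Lambda_x$. Reversing the geodesic negates the positions.

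> $(*)$ If a geodesic segment of positive length lies in $T_\tau\cap T_{\tau'}$ and $\tau\ne\tau'$, then its two sequences of positions form a match.

Indeed, corresponding interior positions carry a common label, so we need only check that the two sequences differ. If they agreed, the first edge would equal both $f\varepsilon$ and $f'\varepsilon$, for some $f\in\tau$, $f'\in\tau'$ and one edge $\varepsilon$ of $I$. Then $f=f'$ and $\tau=\tau'$.

### Diagrams and their pictures

A *diagram* consists of the following data.

- A compact connected oriented planar surface $\Sigma$, with universal cover $\widetilde\Sigma$, and a homomorphism $\rho:\pi_1\Sigma\to F$.
- A choice of at most one *outer* boundary component. The other boundary components are *cells*.
- A $\rho$-equivariant assignment of a sheet $\tau(l)$ to each component $l$ of $\partial\widetilde\Sigma$ lying over a cell, such that $\rho(\gamma_l)\in N_{\tau(l)}$. Here $\gamma_l$ is the deck transformation that goes once along $l$ in the positive direction.

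A cell is *trivial* if $\rho(\gamma_l)=1$. A diagram is *closed* if it has no outer boundary.

An element $g$ is a product of $d$ conjugates of elements of $N$ if and only if it is represented by the outer boundary of a diagram with $d$ cells. The least such $d$ is the *area* of $g$. If we cut a diagram, or cap a boundary curve that has trivial image, the surviving cells keep their sheets.

Suppose that no cell is trivial. Let $K$ be obtained by joining $K(G_1,1)$ to $K(G_2,1)$ by an edge. Realise $\rho$ by a map $\Sigma\to K$ transverse to the midpoint of that edge. Arrange that each hyperbolic boundary component reads a cyclically reduced word, and that an elliptic outer boundary maps into one $K(G_i,1)$. Under the induced equivariant map $\widetilde\Sigma\to T$, a line $l$ over a cell runs once along the axis of $\rho(\gamma_l)$. This axis lies in $T_{\tau(l)}$.

The preimage of the midpoint consists of arcs and circles. We ignore the circles. Regard the hyperbolic boundary components as vertices and the arcs as edges. This gives a graph $\Delta$ in the sphere, the *picture*.

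No arc cuts a disc off $\Sigma$. Otherwise a lift of the arc would join a boundary line to itself, and that line would cross an edge of $T$ twice.

We say that a hyperbolic outer boundary, representing $g$, *lies along a sheet* if some segment $[v,gv]$ of its axis, with $v$ a vertex, lies in $T_P$. In that case we break the outer boundary at a point over $v$, obtaining an interval. We assign the sheet $P$ to the lift of this interval over $[v,gv]$, and extend equivariantly to its other lifts.

An arc is *special* if the two ends of a lift have been assigned the same sheet.

**Proposition 5.** *Suppose that a diagram has at least one cell and no trivial cell. Suppose that its outer boundary is absent, is elliptic, or lies along a sheet. If $\Delta$ is connected, then some arc is special.*

*Proof.* Suppose that no arc is special. Call a face of $\Delta$ *exceptional* if it contains an elliptic outer boundary or the break point, and *ordinary* otherwise. At most one face is exceptional.

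An ordinary face is a polygon whose boundary alternates between $r$ arcs, its *sides*, and $r$ segments of $\partial\Sigma$, its *corners*. It lifts to $\widetilde\Sigma$, and its corners then map to a closed sequence of turns at one vertex of $T$. So $r\ge2$, and the corner labels have product $1$. Let $x_1,\dots,x_r$ be the positions of the corners, read in the direction of $\partial\Sigma$.

Group the arcs into *zones*, the maximal chains of arcs joined by ordinary two-sided faces. The two boundary segments of a lifted zone map to the same geodesic in $T$. By $(*)$, each zone gives a match. A zone cannot close up, because Lemma 2 bounds the length of a match.

Charge each end of each zone the corresponding value of $\pi$, and assign that charge to the face at that end. By Lemma 3, the total charge is at least the total weight of the zones. A cell representing a conjugate of $\nu\in N$ makes $\ell(\nu)/2$ circuits of the circle. It therefore contributes weight $2\ell(\nu)\ge8$. If $\Delta$ has $D$ vertices, at least $D-1$ of them are cells, so
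$$\text{total charge}\ \ge\ 8(D-1). \tag{1}$$

An ordinary face with $r$ sides receives at most $4(r-2)$:

- If $r=2$, it receives nothing.
- If $r=3$, consider the zone leaving it between corners $i$ and $i+1$. This zone runs forwards along $\partial\Sigma$ from corner $i$ and backwards from corner $i+1$. Its start is $(x_i,-x_{i+1})$, so Lemma 4 applies.
- If $r\ge4$, it receives at most $2r\le4(r-2)$.

An exceptional face receives at most $2r\le4(r-2)+6$. Euler's formula gives $\sum(r-2)=2D-4$. So the total charge is at most $8D-10$, contradicting (1). ∎

**Remark 6.** Suppose that $\ell(\nu)\ge6$ for all $1\ne\nu\in N$, and exclude only types I and $\mathrm{II}_2$. Then Proposition 5 still holds.

To see this, define links by (L1) alone. The proofs of Lemmas 1 and 2 and of $(*)$ remain valid, and each zone has weight at most $4$. Charge $2$ to each end of each zone. The total charge is then at least $12(D-1)$. An ordinary face receives at most $6(r-2)$, and an exceptional face at most $6(r-2)+8$. So the total charge is at most $12D-16$, a contradiction.

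The proofs of (a)–(c) below use the hypothesis on the frame only through Proposition 5.

## 5. Proof of Theorem B

**Proposition 7.** *If $g\in\bar N$ and $T_P\cap gT_P\ne\emptyset$, then $g\in N$.*

*Proof.* Let $g$ be a counterexample of least area $d\ge1$. Every elliptic element is conjugate to one that fixes a vertex of $T_P$, and $N$ has no nontrivial elliptic element. So minimality gives:

> $(\dagger)$ An element of $\bar N$ of area less than $d$ is trivial if it is elliptic, and lies in $N_\tau$ if it lies in $P_\tau$.

Take a diagram for $g$ with $d$ cells. None of them is trivial. If $g$ is hyperbolic, choose a vertex $v_0$ with $v_0,gv_0\in T_P$. The segment $[v_0,gv_0]$ contains a segment $[v,gv]$ of the axis of $g$. So the outer boundary is elliptic or lies along a sheet. We show that $\Delta$ is connected and has no special arc, contradicting Proposition 5.

Suppose that $\Delta$ is disconnected. Some boundary curve $\gamma$ of a thin neighbourhood of a component separates two components. It misses the preimage of the midpoint, so $\rho(\gamma)$ is elliptic. The side of $\gamma$ away from the outer boundary contains $d'\ge1$ cells.

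If $d'=d$, then the outer boundary is parallel to $\gamma$ and is also a vertex of $\Delta$. It would be both elliptic and hyperbolic. So $d'<d$, and $\rho(\gamma)=1$ by $(\dagger)$. Cutting along $\gamma$ and capping gives a diagram for $g$ with $d-d'$ cells, a contradiction.

Now suppose that there is a special arc, and cut $\Sigma$ along it. There are four cases.

1. *It joins two different cells.* They merge into one boundary component, which represents a product of two elements of one group $N_\tau$. This gives a diagram for $g$ with $d-1$ cells.

2. *It joins a cell to itself.* The surface falls into two pieces, neither of them a disc. Let $\gamma$ be the new boundary loop of the piece not containing the outer boundary. A lift of the arc joins lines $l$ and $\gamma l$ with the same sheet $\tau$, so $\rho(\gamma)\in P_\tau$. This piece contains between $1$ and $d-1$ of the other cells, so $\rho(\gamma)\in N_\tau$ by $(\dagger)$. The new boundary of the other piece then also represents an element of $N_\tau$. That piece is a diagram for $g$ with fewer than $d$ cells.

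3. *It joins a cell to the outer boundary.* We obtain a diagram with $d-1$ cells. Its outer boundary, read from the break point, represents $\nu g$ for some $\nu\in N$. Since $v$ and $\nu gv$ lie in $T_P$, the element $\nu g$ is a counterexample of smaller area.

4. *It joins the outer boundary to itself.* Neither piece is a disc, so each has fewer than $d$ cells. Reading from the break point, $g=g_1g_2$, where $g_1$ bounds the piece not containing the break point and $g_2$ bounds the other piece. The arc being special means that $g_1\in P$. Hence $g_1v$ and $g_2v=g_1^{-1}gv$ both lie in $T_P$. By minimality $g_1,g_2\in N$, so $g\in N$.

Each case is a contradiction. ∎

**Proof of (a).** Proposition 7 gives $P\cap\bar N=N$. It also shows that $\bar N$ has no nontrivial elliptic element. ∎

**Proof of (b).** The word $W$ is the sequence of turn labels along a geodesic in $T_P$, from some edge $f$ to the edge $fW$. The element $fWf^{-1}$ carries the first of these edges to the second. Apply Proposition 7. ∎

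**Proof of (c).** We first show that the surjection
$$\Phi:\ \mathbb ZG\otimes_{\mathbb ZH}N^{\rm ab}\longrightarrow\bar N^{\rm ab},\qquad f\bar N\otimes[\nu]\longmapsto[f\nu f^{-1}],$$
is injective.

For each cell of a closed diagram choose a lift $l$, with sheet $fP$. Define the *class* of the diagram to be the sum over its cells of
$$f\bar N\otimes[f^{-1}\rho(\gamma_l)f].$$
This does not depend on the coset representatives $f$. It does not depend on the lifts either: $\pi_1\Sigma$ is generated by boundary loops, so its image lies in $\bar N$.

Every element $\sum f_i\bar N\otimes[\nu_i]$ of $\ker\Phi$ is such a class. Indeed, $\prod f_i\nu_if_i^{-1}$ is a product of commutators in $\bar N$. Expand their entries as products of conjugates of elements of $N$. The resulting relation defines a closed diagram, and the added terms cancel in pairs in its class.

We show by induction on the number of cells that every class is zero. With one cell, $\Sigma$ is a disc and this is clear. A trivial cell can be capped without changing the class. If there is no trivial cell, Proposition 5 leaves three possibilities.

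- *$\Delta$ is disconnected.* A separating curve as above has elliptic image in $\bar N$, which is trivial by (a). Cutting and capping gives two smaller closed diagrams whose classes add up to the given one.
- *A special arc joins two different cells.* Cutting along it merges them and preserves the class.
- *A special arc joins a cell to itself.* Cutting along it gives two pieces. Their new boundaries represent elements of $P_\tau\cap\bar N=N_\tau$, whose product is the element of the old cell. So both pieces are closed diagrams, and their classes add up to the given one. Neither is a disc, so each has fewer cells than the original.

Thus $\Phi$ is an isomorphism.

Let $X$ be the double mapping cylinder of $K(F,1)\leftarrow K(P,1)\to K(H,1)$, so that $\pi_1X=G$. By (a), its universal cover $\widetilde X$ is obtained from a $K(\bar N,1)$ by attaching, for each coset in $G/H$, a contractible space along a cylinder on $K(N,1)$.

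The groups $N$ and $\bar N$ act freely on $T$, so they are free. The Mayer–Vietoris sequence now gives $H_2(\widetilde X)=\ker\Phi=0$ and $H_j(\widetilde X)=0$ for $j\ge3$. Since $\widetilde X$ is simply connected, it is contractible. ∎

**Proof of (d).** By (a), $g$ is hyperbolic. Take a diagram for $g$ with the least number $d$ of cells, representing conjugates of $\nu_1,\dots,\nu_d$. Repeat the connectedness argument and cases 1 and 2 of Proposition 7, using (a) in place of $(\dagger)$. This shows that $\Delta$ is connected and that no arc between cells is special.

Form zones and charges as in Proposition 5, using only arcs with both ends on cells. A face with no corner on the outer boundary receives at most $4(r-2)$, as before. A face with such a corner has $r\ge2$, and at most $r-2$ of its sides are charged. So it also receives at most $4(r-2)$.

At most $|g|$ arcs join a cell to the outer boundary, and each accounts for weight at most $2$. Since $\Delta$ has $d+1$ vertices,
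$$2\sum_i\ell(\nu_i)\le4(2d-2)+2|g| .$$
This is the required inequality. ∎

The last sentence of Theorem B follows from Remark 6.

## 6. Proof of Theorem A

We use two published facts about the generalised triangle group $H$, for finite cyclic $A,B$ and $n\ge2$.

- The groups $A$ and $B$ embed in $H$ (Baumslag–Morgan–Shalen [BMS]).
- A cyclically reduced word of length $2j>0$ in $A*B$ that is trivial in $H$ has $j\ge kn$ (the Spelling Theorem of Howie–Kopteva [HK], also stated in [CH, §3]).

They extend to infinite cyclic factors. To see this, pass to finite cyclic quotients in which all letters of $R$ and of the word under consideration survive. Hence
$$\ell(\nu)\ge2kn\ge4\qquad\text{for all }1\ne\nu\in N. \tag{2}$$

A frame of type I satisfies $P\le\langle A,VBV^{-1}\rangle$, so its description is not maximal. The new frame $(A,V,B)$ has the same pair $(a,b)$.

Suppose that the frame is of type $\mathrm{II}_e$ and the pair is admissible. Then $C=\langle a,b\rangle$ is cyclic, and $P$ lies in the group of the frame $(C,V,\langle z\rangle)$. Again the description is not maximal. The new pair is admissible, because $z$ has prime order.

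Under the hypotheses of Theorem A, the frame is therefore not of type I or $\mathrm{II}_2$, and it can be of type $\mathrm{II}_3$ only if $kn\ge3$. By (2), Theorem B applies and gives (a) and (c).

By Theorem B(b), a nonempty cyclic subword $W$ of $R^n$ that is trivial in $G$ is conjugate to some $1\ne\nu\in N$. Its length is then at least $h\,\ell(\nu)\ge2hkn=|R^n|$. So $W$ is not proper, which proves (b).

Finally, the two replacements above shorten $U$ and preserve admissibility. Starting from any admissible description, they lead to a frame of none of the three types. The argument just given applies to that frame, and this proves the last assertion. ∎

## 7. The exceptions are necessary

**Example 1: Theorem B.** Let $G_1=A=B=\langle a\rangle\cong\mathbb Z$, let $G_2=\langle z\rangle$ have order $e$, and let $U=z$. Take $H$ to be the Baumslag–Solitar group defined by $\beta a\beta^{-1}=a^2$, where $\beta=zaz^{-1}$. Then $G$ is the semidirect product of Higman's group on $e$ generators with $G_2$.

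For $e=2,3$, Higman's group is trivial [Hi], so $G_1$ does not embed. For $e\ge4$, Theorem B applies and recovers the fact that Higman's group is infinite.

In the next two examples $U=z$ generates $G_2$, and $G_1=\langle a,b\rangle$ is not cyclic. The descriptions are maximal. Indeed, $P$ maps onto $G_1$ under the retraction $F\to G_1$, whereas the group of a frame with cyclic subgroups and empty word has cyclic image. We write $\beta=zbz^{-1}$.

**Example 2: Theorem A(a) can fail for type $\mathrm{II}_2$.** Let $G_1=\mathbb Z\times C_2$ with $a=(1,0)$ and $b=(1,1)$, so that $a^2=b^2$. Let $z$ have order $2$, let $R=a^2\beta^2a^4\beta^2$, and let $n\ge2$. Then
$$zR^nz^{-1}=(\beta^2a^2\beta^4a^2)^n$$
lies in $P$ and is trivial in $G$. Its image in $H^{\rm ab}=\mathbb Z^2/\langle(6n,4n)\rangle$ is $(4n,6n)\ne0$. So $H\to G$ is not injective. In particular, admissibility cannot simply be deleted from Hypothesis A of [CH].

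**Example 3: Theorem A(c) can fail for type $\mathrm{II}_3$.** Let $G_1=Q_8=\langle a,b\rangle$, let $z$ have order $3$, and take $R=a^2\beta^2$ and $n=2$. Then
$$G=Q_8*_{C_2}(C_2\wr C_3),\qquad H=C_4*_{C_2}(C_2\times C_2)*_{C_2}C_4 .$$
If the pushout were geometrically Mayer–Vietoris, passing to a free subgroup of finite index in $G$ would give $\chi(G)=\chi(F)+\chi(H)-\chi(P)$ for the rational Euler characteristics. But
$$\chi(G)=-\tfrac13,\qquad \chi(F)+\chi(H)-\chi(P)=-\tfrac{13}{24}-\tfrac14+\tfrac12=-\tfrac7{24}.$$
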